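\documentclass[12pt]{amsart}
\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\inddiff}{\mathrm{inddiff}}
\newcommand{\MT}{MT\mathrm{Spin}(4)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\fix}{\mbox{ fix }}
\DeclareMathOperator*{\colim}{colim}

\title{The stable index difference of positive scalar curvature 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Hitchin's index difference $\pi_k\calR^+(X)\to KO_{k+5}$ on the space of positive scalar curvature metrics of a closed spin 4--manifold $X$. In dimensions at least six, Botvinnik, Ebert and Randal-Williams proved that the index difference is nonzero whenever its target is. We show that their theorem fails in dimension four: for the 4--sphere the index difference vanishes in every degree. We then show that it holds stably: for each $k$ it becomes true for every $X$ after a number of connected sums with $S^2\times S^2$ which depends only on $k$. The proof uses the identification of the stable mapping class group with an integral orthogonal group in place of the surgery invariance available in higher dimensions. It also shows that bundles with fibre a connected sum of copies of $S^2\times S^2$ over an acyclic base stably carry fibrewise metrics of positive scalar curvature.
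\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the space $\calR^+(X)$ of metrics of positive scalar curvature (psc) on a closed spin 4--manifold $X$. On a closed spin manifold $M$ of any dimension $d$, the Dirac operator of a psc metric is invertible, and Hitchin \cite{Hit} used this to define homomorphisms
\[
\inddiff\colon \pi_k\calR^+(M)\longrightarrow KO_{k+d+1}.
\]
For $d\geq 6$ these are nonzero whenever the target is nonzero, for every $M$ which admits a psc metric \cite{BERW}. A preprint of Perlmutter \cite{Per} extends this to $d=5$. For $d=3$ the space $\calR^+(M)$ is empty or contractible \cite{BK}. We settle the remaining dimension. The answer has two halves: the high dimensional theorem is false for $S^4$, and it is true for all spin 4--manifolds after stabilization by $S^2\times S^2$.

The stable half rests on an idea from Giansiracusa's paper \cite{Gia}. Although almost nothing is known about the mapping class group of an individual 4--manifold, in the simply connected case stabilization turns it into the automorphism group of the intersection form, and group completion arguments then become available. For us the point is that the commutator subgroup of this stable group has explicit generators. Each generator is obtained by moving a circle around a 2--sphere and then doing surgery on the circle. Circles have codimension three, which is exactly what is needed for psc metrics to be carried along.

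The unstable half comes from the Seiberg--Witten equations. When $b_2=0$ they force the index bundle of a disc of metrics with psc boundary to be trivial.

\section{Overview and statement of results}

We first recall the invariant. Let $X$ be a closed spin 4--manifold. A map $S^k\to\calR^+(X)$ extends to a family of Riemannian metrics parametrized by $D^{k+1}$. The chiral Dirac operators of this family are quaternionic Fredholm operators, and they are invertible over $S^k$ by the Lichnerowicz formula. Their index is an element of
\[
KSp(D^{k+1},S^k)\cong KO^{-4}(D^{k+1},S^k)\cong KO_{k+5},
\]
and this is the \emph{index difference} of the map. The target is $\Z$ for $k\equiv 3 \pmod 4$, it is $\Z/2$ for $k\equiv 4,5\pmod 8$, and otherwise it is zero.

Following earlier results of Hitchin \cite{Hit} and of Hanke, Schick and Steimle \cite{HSS}, among others, the high dimensional picture is this.

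\begin{theorem}[{\cite[Theorem A]{BERW}}]\label{berw}
Let $M$ be a closed spin manifold of dimension $d\geq 6$ with a psc metric $g$. Then $\inddiff\colon\pi_k(\calR^+(M),g)\to KO_{k+d+1}$ is nonzero whenever its target is nonzero.
\end{theorem}

In dimension four, gauge theory has produced many interesting families of psc metrics. Ruberman \cite{Rub} showed that $\calR^+(X)$ can be disconnected for simply connected $X$, and Auckly and Ruberman \cite{AR} found classes in higher homotopy groups; see also the recent work \cite{KPT} on the 4--sphere. We know of no earlier example of a family on a 4--manifold with nonzero index difference.

Given a psc metric $g$ on $X$, let $g_n$ denote the psc metric on $X\# n(S^2\times S^2)$ obtained by Gromov--Lawson connected sum \cite{GL} with products of round spheres. Our main theorem is the stable form of Theorem \ref{berw}.

\begin{theorem}\label{stable}
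For each $k\geq 0$ with $KO_{k+5}\neq0$ there is an integer $n(k)$ with the following property. For every closed connected spin 4--manifold $X$ with a psc metric $g$, and every $n\geq n(k)$, the homomorphism
\[
\inddiff\colon \pi_k\big(\calR^+(X\# n(S^2\times S^2)),g_n\big)\longrightarrow KO_{k+5}
\]
is nonzero. Thus it has finite cokernel for $k\equiv 3\pmod 4$ and is surjective for $k\equiv 4,5\pmod 8$.
\end{theorem}

The stabilization cannot be dispensed with.

\begin{theorem}\label{unstable}
Let $X$ be a closed connected spin 4--manifold with $b_2(X)=0$, for instance $S^4$. Then every map $S^k\to\calR^+(X)$, for every $k\geq0$, has index difference zero.
\end{theorem}

For $X=S^4$ the classes of infinite order in Theorem \ref{stable} do not arise by pulling back one metric along a family of diffeomorphisms which fix a framed point. Recall that the \emph{observer moduli space} of psc metrics is the quotient of $\calR^+$ by the group of diffeomorphisms fixing a point and its tangent space \cite{BHSW}.

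\begin{corollary}\label{moduli}
Let $j\geq1$ and $n\geq n(4j-1)$. A class in $\pi_{4j-1}\calR^+(\# n(S^2\times S^2))$ with nonzero index difference has infinite order in the observer moduli space, and such classes exist.
\end{corollary}

The outline of the proof of Theorem \ref{stable} is that of \cite{BERW}. By a theorem of Galatius and Randal-Williams \cite{GRW} there are bundles of nonzero index over homology spheres. If such a bundle has a fibrewise psc metric away from one cell of the base, then the boundary of that cell is a sphere of psc metrics with nonzero index difference. Everything therefore depends on the following existence theorem.

\begin{theorem}\label{acyclic}
Let $A$ be a finite acyclic CW complex. Consider a smooth bundle over $A$ with fibre $\# n(S^2\times S^2)$ and with structure group the diffeomorphisms fixing a disc. After fibrewise connected sum in this disc with sufficiently many copies of $S^2\times S^2$, the bundle admits a fibrewise psc metric.
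\end{theorem}

In dimension $2m\geq6$ the analogous statement is proved in \cite{BERW} by undoing the stabilization. Surgery on the spheres $S^m$ in the summands $S^m\times S^m$ does not change the homotopy type of $\calR^+$, and it follows that commutators of diffeomorphisms act trivially. For $m=2$ these surgeries have codimension two, and comparing Theorems \ref{stable} and \ref{unstable} shows that stabilization really does change $\calR^+$. Our replacement is Proposition \ref{inert}, which says that commutators act trivially on the \emph{stable} homotopy groups of $\calR^+$, in a based sense. Its proof uses only surgery on circles, together with the description of the stable mapping class group in \cite{Gia}. One step uses the fact that the two ends of a barbell diffeomorphism play symmetric roles, an observation from \cite{BG}.

Theorem \ref{unstable} is proved by comparing equivariant Euler classes across the Bauer--Furuta map \cite{BF}. This method goes back to Furuta \cite{Fur}, and Baraglia \cite{Bar21,Bar23} used it to constrain the index bundles of families of definite 4--manifolds over a closed base. We apply it relative to a psc boundary, and in real $K$--theory so as to reach the torsion classes.

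Our proof gives no explicit value for $n(k)$. In particular, we do not know whether the index difference of $S^2\times S^2$ itself can be nonzero.

\subsection*{Organization of the paper}
In section \ref{circles} we lift Wall's diffeomorphisms to loops of psc manifolds. In section \ref{action} we show that these loops act trivially after stabilization and deduce Theorem \ref{acyclic}. Section \ref{proof-section} contains the proofs of Theorem \ref{stable} and Corollary \ref{moduli}. Section \ref{sw-section}, which is independent of the others, proves Theorem \ref{unstable}.

\section{Surgery on moving circles}\label{circles}

By a \emph{psc manifold} we shall mean a compact 4--manifold $M$ with a chosen psc metric $g$ which is a product near $\partial M$. We write $\calR(M)$ for the space of psc metrics agreeing with $g$ near $\partial M$, based at $g$, and $\Diff(M \fix \partial M)$ for the group of diffeomorphisms which are the identity near $\partial M$. This group acts on $\calR(M)$ by push-forward, and the Borel construction gives a fibration
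\[
\calR(M)\longrightarrow E(M)\longrightarrow B(M):=B\Diff(M\fix\partial M).
\]
Put $\Pi(M)=\pi_1E(M)$. An element of $\Pi(M)$ is represented by a diffeomorphism $w$ together with a path of psc metrics between $g$ and $w_*g$. As in any fibration, $\Pi(M)$ acts on the groups $\pi_k\calR(M)$, $k\geq1$: one applies $w_*$ and then returns to the base point along the path.

An \emph{inclusion} $M\subset M'$ of psc manifolds is always isometric and of codimension zero. Extending metrics by $g$ and diffeomorphisms by the identity gives a map of the above fibrations. In particular the map $\pi_k\calR(M)\to\pi_k\calR(M')$ is equivariant with respect to $\Pi(M)\to\Pi(M')$.

\begin{lemma}\label{disjoint}
If $M_1,M_2\subset M$ have disjoint interiors, then the image of $\Pi(M_2)$ acts trivially on the image of $\pi_k\calR(M_1)$.
\end{lemma}
\begin{proof}
Both inclusions factor through $M_1\sqcup M_2$, whose fibration is the product of the fibrations for $M_1$ and $M_2$.
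\end{proof}

Fix for each $q\ge2$ a \emph{torpedo metric} on $D^q$. This is a rotationally symmetric metric of nonnegative curvature which is a cylinder on the unit sphere near the boundary, and which is psc if $q\geq3$. Give $S^1\times D^3$ and $D^2\times S^2$ the products of the unit round metrics with torpedo metrics. Both are psc, and they have the same boundary. We call these metrics, and the torpedo metric on $D^4$, \emph{standard}. We need the following parametrized form of the Gromov--Lawson construction.

\begin{theorem}[\cite{Che}; see also \cite{EF}, {\cite[Theorem 2.3]{BERW}}]\label{chernysh}
Let $\varphi$ be an embedding of $D^4$ or of $S^1\times D^3$ in the interior of a psc manifold $M$. The inclusion into $\calR(M)$ of the subspace of metrics which are standard on $\varphi$ is a weak equivalence.
\end{theorem}

A \emph{standard circle} in a psc manifold $Y$ is an embedding $\varphi\colon S^1\times D^3\to \mathrm{int}\,Y$ on which $g$ is standard. We write $Y\setminus\varphi$ for the complement of the interior of its image. Thus $\calR(Y\setminus\varphi)\to\calR(Y)$ is a weak equivalence. Surgery produces the psc manifold
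\[
Y_\varphi=(Y\setminus\varphi)\cup\nu,\qquad \nu=D^2\times S^2.
\]

Loops of circles are described by the next lemma.

\begin{lemma}\label{dax}
Let $Y$ be a compact simply connected spin 4--manifold and let $\varphi\colon S^1\times D^3\to\mathrm{int}\,Y$ be an embedding. There is a homomorphism
\[
\lambda\colon H_2(Y)\longrightarrow\pi_1\big(\Emb(S^1\times D^3,Y),\varphi\big)
\]
such that the core circle sweeps out the class $v$ during the loop $\lambda(v)$. It is natural for codimension zero embeddings of such manifolds which respect $\varphi$, and in particular for diffeomorphisms of $Y$ fixing $\varphi$.
\end{lemma}
\begin{proof}
Fix an arc $J\subset S^1$ and consider the embeddings which agree with $\varphi$ on $J\times D^3$. Up to homotopy these are the normally framed arcs, with fixed ends, in the complement $Y^\circ$ of a ball. For unframed arcs, Dax's theorem \cite{Dax}, in the form given in \cite{Gab} and \cite{Kos}, says that taking the swept out sphere is a surjection from $\pi_1$ of the space of arcs to $\pi_2Y^\circ$, whose kernel is a quotient of $\Z[\pi_1Y^\circ\setminus\{1\}]$. In our case it is therefore an isomorphism onto $\pi_2Y^\circ=H_2(Y)$.

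Forgetting the framing is a fibration with fibre $\Omega SO(3)$. We have $\pi_1\Omega SO(3)=0$, and the connecting map $H_2(Y)\to\pi_0\Omega SO(3)$ is evaluation of $w_2(Y)=0$. So the fundamental group of the space of framed arcs is also identified with $H_2(Y)$ by the swept out class. Let $\lambda$ be the inverse of this natural isomorphism.
\end{proof}

For orthogonal isotropic vectors $u,v$ in a lattice, let $T(u,v)$ denote the Eichler transvection
\[
T(u,v)(x)=x+(x\cdot u)v-(x\cdot v)u .
\]
Wall \cite{Wall} realized these isometries by moving a surgery circle. We now carry out his construction with metrics.

\begin{proposition}\label{lifts}
Let $Y$ be a simply connected spin psc manifold with a standard circle $\varphi$. There is a homomorphism $t_\varphi\colon H_2(Y)\to\Pi(Y\setminus\varphi)$ with the following properties.
\begin{enumerate}
\item[$(i)$] Its image lies in the kernel of $\Pi(Y\setminus\varphi)\to\Pi(Y)$. This whole kernel acts trivially on $\pi_k\calR(Y\setminus\varphi)$ for all $k\geq1$.
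\item[$(ii)$] It is natural for inclusions $Y\subset Y'$ of simply connected spin psc manifolds.
\item[$(iii)$] If $\hat w\in\Pi(Y\setminus\varphi)$ has underlying diffeomorphism $w$, extended by the identity to $Y$, then $\hat w\,t_\varphi(v)\,\hat w^{-1}=t_\varphi(w_*v)$.
\item[$(iv)$] Suppose that $\partial Y=S^3$ and $v\cdot v=0$, and let $e\in H_2(Y_\varphi)$ be the class of $0\times S^2\subset\nu$. Then the diffeomorphism of $Y_\varphi$ underlying $t_\varphi(v)$ induces $T(e,\pm v)$.
\end{enumerate}
\end{proposition}
In $(iv)$ we identify $H_2(Y)$ with $e^\perp/e$; the transvection does not depend on the lift of $v$ to $e^\perp$.
\begin{proof}
By Theorem \ref{chernysh} the square
\[
\begin{array}{ccc}
E(Y\setminus\varphi)&\longrightarrow&E(Y)\\
\downarrow&&\downarrow\\
B(Y\setminus\varphi)&\longrightarrow&B(Y)
\end{array}
\]
is homotopy cartesian. By isotopy extension, the homotopy fibre of the lower map is a union of components of $\Emb(S^1\times D^3,Y)$. The same is then true of the upper map, and we obtain an exact sequence
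\[
\pi_1\Emb(S^1\times D^3,Y)\stackrel{\iota}{\longrightarrow}\Pi(Y\setminus\varphi)\longrightarrow\Pi(Y).
\]
Set $t_\varphi=\iota\circ\lambda$. The first assertion of $(i)$ is clear. The second holds because $\pi_k\calR(Y\setminus\varphi)\to\pi_k\calR(Y)$ is an equivariant isomorphism. Property $(ii)$ follows from the naturality of the square and of $\lambda$.

The group $\Pi(Y\setminus\varphi)$ acts on the fundamental group of the fibre of the upper map, and $\iota$ intertwines this action with conjugation. Since the square is cartesian, the action factors through $\pi_1B(Y\setminus\varphi)$, which acts on embeddings by composition. Now $(iii)$ follows from Lemma \ref{dax}.

Part $(iv)$ is Wall's computation. The diffeomorphism $w$ in question is obtained by extending the isotopy $\lambda(v)$, and it fixes $\nu$ and hence $e$. A class $x\in e^\perp$ is represented by a surface missing $\varphi$. Each time the moving circle crosses this surface it adds a copy of its linking sphere, so $w_*x=x\pm(x\cdot v)e$. Finally, an isometry of $H_2(Y_\varphi)$ is determined by its restriction to $e^\perp$.
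\end{proof}

\section{The stable action of the mapping class group}\label{action}

We stabilize by gluing on a fixed psc manifold.

\begin{lemma}\label{block}
There is a psc manifold $C\cong S^3\times[0,1]$, with unit round boundary spheres and a standard circle $\varphi$, such that $K=C_\varphi$ has the following properties.
\begin{enumerate}
\item[$(i)$] Up to isotopy of metrics, $K$ is the connected sum of a round cylinder with a product of round 2--spheres. The class $e$ of $0\times S^2\subset\nu$ is part of the usual hyperbolic basis $e,f$ of $H_2(K)$.
\item[$(ii)$] There is an element $\sigma\in\Pi(K)$ whose underlying diffeomorphism exchanges $e$ and $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $S^2\times S^2$ as the double of the psc manifold $\nu$. Its metric is the product of a nonnegatively curved metric on $S^2$ with a round one. The first factor can be deformed to the round metric through nonnegatively curved metrics, by uniformization and linear interpolation of the logarithm of the conformal factor. So our metric lies in the same component of $\calR^+(S^2\times S^2)$ as the product of round metrics, and this component is preserved by the exchange of the two factors.

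Apply Theorem \ref{chernysh} in the second copy of $\nu$ to make the metric standard on a disc there, and let $P$ be the complement of this disc. Isotope the exchange of factors so that it fixes the disc. Since $\pi_0\calR(P)\to\pi_0\calR^+(S^2\times S^2)$ is a bijection, the resulting diffeomorphism of $P$ preserves the base component of $\calR(P)$. It therefore lifts to $\Pi(P)$.

In the same way deform a round cylinder, relative to its boundary, until it contains a standard disc. Replace this disc by $P$, and call the result $K$. Let $C$ be obtained from $K$ by replacing the first copy of $\nu$ with the standard $S^1\times D^3$.
\end{proof}

Let $W_n$ be the psc manifold obtained from the standard $D^4$ by attaching copies $K_1,\dots,K_n$ of $K$ in a row. It is diffeomorphic to $\# n(S^2\times S^2)$ minus a disc. We write $\nu_i$, $e_i$, $f_i$, $\sigma_i$ for the objects belonging to $K_i$. Let $\calR_\infty$, $E_\infty$ and $B_\infty$ be the mapping telescopes of the spaces $\calR(W_n)$, $E(W_n)$ and $B(W_n)$. They form a homotopy fibre sequence, and we put
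\[
\Pi_\infty=\pi_1E_\infty=\colim_n\Pi(W_n),\qquad \Gamma_\infty=\pi_1B_\infty .
\]
Thus $\Gamma_\infty$ is the stable mapping class group.

\begin{theorem}[{\cite[Proposition 3.7 and Theorem 7.1]{Gia}}]\label{gia}
The action on second homology is an isomorphism $\Gamma_\infty\to O_\infty(\Z):=\colim_n\Aut(H_2(W_n),\,\cdot\,)$.
\end{theorem}

This combines theorems of Wall \cite{Wall}, Kreck \cite{Kre} and Quinn \cite{Qui} with a circle action which kills the boundary Dehn twist. Quinn's argument was completed in \cite{GGHKP}; see also \cite{Sae} and \cite{KK}. By the Whitehead lemma for orthogonal groups \cite[\S5.4]{HO}, the commutator subgroup of $O_\infty(\Z)$ is generated by the transvections
\begin{equation}\label{gens}
T(u,v),\qquad u\in\{e_i,f_i\},\quad v\in\{e_j,f_j\},\quad i\neq j .
\end{equation}

Call an element of $\Pi_\infty$ \emph{inert} if it acts trivially on $\pi_k\calR_\infty$ for every $k\geq1$. The inert elements form a normal subgroup.

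\begin{proposition}\label{inert}
Every element of the commutator subgroup of $\Gamma_\infty$ is the image of an inert element of $\Pi_\infty$.
\end{proposition}

\begin{proof}
For $i\leq m$ let $Y_i$ be the result of replacing $K_i$ by $C$ in $W_m$. It contains a standard circle $\varphi_i$, and $Y_i\setminus\varphi_i=W_m\setminus\nu_i$. Proposition \ref{lifts} gives a homomorphism
\[
t_i\colon H_2(Y_i)\longrightarrow\Pi(W_m\setminus\nu_i)\longrightarrow\Pi_\infty ,
\]
which is compatible with increasing $m$. By Theorem \ref{gia} and Proposition \ref{lifts}$(iv)$, the elements $t_i(v)$ with $v\in\{e_j,f_j\}$, $j\ne i$, and their conjugates by $\sigma_i$ map to the generators \eqref{gens} or their inverses. So it suffices to show that these $t_i(v)$ are inert.

Fix such $i$, $j$ and $v$. Take any $N\geq i,j$, and let $Z_N\subset\Pi_\infty$ be the subgroup of elements acting trivially on the image of $\pi_k\calR(W_N)$ for all $k\geq1$. We must prove that $t_i(v)\in Z_N$. Put $m=N+1$.

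\smallskip
\emph{Step 1. The group $Z_N$ contains $\sigma_m$ and the image of the kernel of $\Pi(W_m\setminus\nu_m)\to\Pi(Y_m)$. In particular it contains the image of $t_m$.}

The claim about $\sigma_m$ is Lemma \ref{disjoint}. The rest follows from Proposition \ref{lifts}$(i)$, because $W_N\subset W_m\setminus\nu_m$.

\smallskip
\emph{Step 2. The group $Z_N$ contains $t_i(e_m)$.}

Let $Y$ be the result of replacing both $K_i$ and $K_m$ by $C$, and let
\[
Y'=Y\setminus\varphi_m=Y_i\setminus\nu_m .
\]
This is simply connected and spin, and it contains the standard circle $\varphi_i$. Let $s\in H_2(Y')$ be the class of the linking sphere of $\varphi_m$. It maps to $e_m$ in $H_2(Y_i)$ and to $0$ in $H_2(Y)$. Consider
\[
y=t_{\varphi_i}(s)\in\Pi(Y'\setminus\varphi_i)=\Pi\big(W_m\setminus(\nu_i\cup\nu_m)\big).
\]
By naturality for $Y'\subset Y_i$, the image of $y$ in $\Pi_\infty$ is $t_i(e_m)$. By naturality for $Y'\subset Y$, the image of $y$ in $\Pi(Y\setminus\varphi_i)$ is trivial. But $Y\setminus\varphi_i=Y_m\setminus\nu_i\subset Y_m$, so $y$ dies in $\Pi(Y_m)$. Hence the image of $y$ in $\Pi(W_m\setminus\nu_m)$ lies in the kernel considered in Step 1.

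\smallskip
\emph{Step 3. The element $t_i(v)$ is conjugate to $t_i(e_m)$ by an element of $Z_N$.}

The three elements $\sigma_m$, $t_m(e_j)$ and $t_m(f_j)$ lie in $Z_N$ by Step 1. They all come from $\Pi(W_m\setminus\nu_i)$. For $\sigma_m$ this is because $K_m\subset W_m\setminus\nu_i$. For the other two it follows from naturality for the inclusion $Y\setminus\varphi_i\subset Y_m$, since $Y\setminus\varphi_i$ is simply connected and carries $e_j$, $f_j$ and $\varphi_m$.

The group which they generate realizes the transvections $T(e_m,v')$ and $T(f_m,v)$, where $\{v,v'\}=\{e_j,f_j\}$. On the span of $v$ and $e_m$ these act by
\[
T(e_m,v')\colon\ v\mapsto v-e_m,\ \ e_m\mapsto e_m,\qquad
T(f_m,v)\colon\ v\mapsto v,\ \ e_m\mapsto e_m+v ,
\]
so they generate $SL_2(\Z)$ there. Hence there is an element $\hat w\in\Pi(W_m\setminus\nu_i)$, with image in $Z_N$, whose underlying diffeomorphism sends $v$ to $e_m$. Proposition \ref{lifts}$(iii)$ gives $\hat w\,t_i(v)\,\hat w^{-1}=t_i(e_m)$.

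Steps 2 and 3 show that $t_i(v)\in Z_N$.
\end{proof}

It matters here that a single lift works for all $N$, since we do not know that $\calR_\infty$ is a simple space. This is enough for obstruction theory over an acyclic base.

\begin{lemma}\label{section}
Let $E\to A$ be a fibration with connected fibre $F$ over an acyclic CW complex. Suppose that every element of $\pi_1A$ has a lift to $\pi_1E$ which acts trivially on $\pi_kF$ for all $k\geq1$. Then the fibration has a section.
\end{lemma}
\begin{proof}
Put $G=\pi_1F$, and factor the fibration as $E\to E_1\to A$, where $E_1\to A$ has fibre $K(G,1)$ and $E\to E_1$ has fibre the universal cover of $F$. The classifying space for $K(G,1)$--fibrations has only two nonzero homotopy groups: $\pi_1=\mathrm{Out}(G)$, and $\pi_2$, which is the centre $Z(G)$. By hypothesis the classifying map of $E_1$ is trivial on $\pi_1$. It therefore lifts to $K(Z(G),2)$, and is null-homotopic because $A$ is acyclic. Thus $E_1\simeq A\times K(G,1)$ over $A$. Let $s$ be the constant section.

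Let $\gamma\in\pi_1A$, and let $\hat\gamma\in\pi_1E=\pi_1A\times G$ be a lift as in the hypothesis. Both $s_*\gamma$ and $\hat\gamma$ centralize $G$, so they differ by an element of $Z(G)$. It follows that, for $k\geq2$, the action of $\pi_1A$ on $\pi_kF$ through $s_*$ has image contained in the image of $Z(G)$. This image is abelian and $\pi_1A$ is perfect, so the action is trivial.

The pullback of $E\to E_1$ along $s$ thus has simply connected fibre, and the homotopy groups of the fibre form constant coefficient systems. The obstructions to a section lie in the groups $H^{k+1}(A;\pi_kF)=0$.
\end{proof}

\begin{corollary}\label{lifting}
Every based map from an acyclic CW complex $A$ to $B_\infty$ lifts up to homotopy to a based map $A\to E_\infty$.
\end{corollary}
\begin{proof}
The perfect group $\pi_1A$ maps into the commutator subgroup of $\Gamma_\infty$. By Proposition \ref{inert} it preserves the base component of $\calR_\infty$. So the base component of the homotopy pullback of $E_\infty$ to $A$ has connected fibre. By the same proposition it satisfies the hypothesis of Lemma \ref{section}. As the fibre is connected, the section can be taken to be based.
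\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic}]
The bundle is classified by a map $A\to B(W_n)$. Since $A$ is finite, the lift given by Corollary \ref{lifting} factors through $E(W_m)$ for some $m\geq n$. This is a fibrewise psc metric on the stabilized bundle with fibre $W_m$, and we cap it off with the standard disc.
\end{proof}

\section{The proof of Theorem \ref{stable}}\label{proof-section}

Let $\MT$ be the Thom spectrum of the negative of the universal bundle over $B\mathrm{Spin}(4)$. A diffeomorphism of $W_n$ fixing the boundary lifts canonically to the spin structure. So the Pontrjagin--Thom construction, followed by translation to the base component, gives a map
\[
\psi\colon B_\infty\longrightarrow\Omega^\infty_0\MT .
\]

\begin{theorem}[{\cite[Theorem 1.5]{GRW}}]\label{grw}
The homotopy fibre of $\psi$ is acyclic.
\end{theorem}

This theorem concerns the limit, and so it is valid in dimension four; see also its use in \cite{KK}, and \cite{RW} for acyclicity in the group completion theorem.

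The Atiyah--Bott--Shapiro orientation gives a map of spectra $\hat A\colon\MT\to\Sigma^{-4}KO$. Consider a bundle of closed spin 4--manifolds over a finite complex $L$. The index theorem for real families \cite{AS}, in the form used in \cite[\S3]{BERW}, says that the index of the fibrewise Dirac operator in $KO^{-4}(L)$ is the composite of $\Omega^\infty\hat A$ with the Pontrjagin--Thom map of the bundle.

\begin{lemma}\label{ahat}
For $k\geq0$ the map $\hat A\colon\pi_{k+1}\MT\to KO_{k+5}$ is nonzero whenever its target is nonzero.
\end{lemma}
\begin{proof}
We argue as in \cite{BERW}. On the bottom cell $S^{-4}\to\MT$ the map $\hat A$ is a desuspension of the unit of $KO$. The unit is surjective on homotopy groups in degrees $8j+1$ and $8j+2$ by \cite{Ada}, and this deals with the torsion cases.

If $k+5=4j$, then $\pi_{k+1}\MT\otimes\Q\cong H_{4j}(B\mathrm{Spin}(4);\Q)$. Up to a nonzero factor, our map is evaluation of the $j$th $\hat A$--class of the universal bundle. This class is nonzero, because its restriction to $B\mathrm{Spin}(2)$ is the term of order $2j$ in $(x/2)/\sinh(x/2)$, whose coefficient is a nonzero multiple of the Bernoulli number $B_{2j}$.
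\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Choose $x\in\pi_{k+1}\MT$ with $\hat A(x)\neq0$; note that $k\geq3$. Let $A$ be a CW model of the homotopy fibre of $\psi$, and let $u\colon S^k\to A$ be a cellular map representing the image of $x$ under the connecting homomorphism. The map $A\to B_\infty$ extends to a map
\[
p\colon A\cup_uD^{k+1}\longrightarrow B_\infty
\]
such that $\psi\circ p$ is homotopic to the collapse map onto $S^{k+1}$ followed by $\pm x$. By Theorem \ref{grw} and Corollary \ref{lifting}, the restriction of $p$ to $A$ lifts to $E_\infty$.

The suspension spectrum of $A$ is contractible. So there is a finite connected subcomplex $A_0\subset A$ which contains the image of $u$ and in which $u$ is stably null-homotopic. Put $L=A_0\cup_uD^{k+1}$. By compactness there is an integer $n(k)$ such that, for $n\geq n(k)$, the map $p|_L$ factors through $B(W_n)$ and its lift over $A_0$ factors compatibly through $E(W_n)$. In other words, we have a bundle over $L$ with fibre $W_n$ which carries a fibrewise psc metric over $A_0$. Nothing so far depends on $X$.

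Using Theorem \ref{chernysh}, deform $g$ to be standard on a disc in $X$, and replace this disc by the fibres of our bundle. We obtain a bundle of closed spin manifolds over $L$ with fibre $X\# n(S^2\times S^2)$ and with a fibrewise psc metric over $A_0$. At the base point this metric is isotopic to $g_n$. Extend it to an arbitrary fibrewise metric over $L$. The Dirac operators are invertible over $A_0$, so they have a relative index
\[
\iota\in KO^{-4}(L,A_0)\cong KO^{-4}(D^{k+1},S^k)\cong KO_{k+5}.
\]
Pull the bundle back to $D^{k+1}$ and trivialize it. The metrics over the boundary give a class in $\pi_k(\calR^+(X\# n(S^2\times S^2)),g_n)$, and by definition its index difference is $\iota$.

The image of $\iota$ in $KO^{-4}(L)$ is the ordinary index of the family. The Pontrjagin--Thom map of the family differs from $\psi\circ p$ by a constant translation. This constant contributes the index of a single fibre, which is zero because the fibre admits a psc metric. By the index theorem, $\iota$ and $\pm\hat A(x)$ therefore have the same image in $KO^{-4}(L)$. Now consider the exact sequence
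\[
\widetilde{KO}{}^{-5}(A_0)\stackrel{u^*}{\longrightarrow}\widetilde{KO}{}^{-5}(S^k)\cong KO^{-4}(L,A_0)\longrightarrow KO^{-4}(L).
\]
We have $u^*=0$ by the choice of $A_0$. Hence $\iota=\pm\hat A(x)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moduli}]
Let $M=\# n(S^2\times S^2)$, and let $D$ be the group of diffeomorphisms of $M$ fixing a point and its tangent space. The projection $\calR^+(M)\to\calR^+(M)/D$ is a principal bundle \cite{BHSW}. By Theorem \ref{stable} and the long exact sequence, it is enough to show that the index difference vanishes on the image of $\pi_{4j-1}D$.

An element of $\pi_{4j-1}D$ is the clutching function of a bundle $M\to E\to S^{4j}$ which has a section with trivial normal bundle. The index difference of its orbit is a multiple of the $\hat A$--genus of $E$ \cite{Hit}. We work with rational coefficients. The group $H_4(E)$ is spanned by the fibre and, if $j=1$, the section. The class $p_1(E)$ vanishes on both, so it is zero. Since $H^{4i}(E)=0$ for $1<i<j$, all decomposable Pontrjagin numbers of $E$ vanish. The signature of a bundle over a sphere is zero, so the signature theorem gives $p_{j+1}(E)=0$ as well. Thus $\hat A(E)=0$.
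\end{proof}

\section{The unstable case}\label{sw-section}

In this section we prove Theorem \ref{unstable}. Let $X$ be as in that theorem. Extend the given map $S^k\to\calR^+(X)$ to a family of metrics $g_b$, $b\in D^{k+1}$, which is radially constant on a collar of the boundary.

We recall the monopole map of \cite{BF}, taken over the spin connection; see \cite{BaK} for families. It is a map $\mu_b=l_b+c_b$ between the Hilbert spaces
\[
\calE_b=L^2_5(S^+\oplus i\Lambda^1),\qquad
\calF_b=L^2_4(S^-\oplus i\Lambda^+)\oplus L^2_4(i\Lambda^0)_0\oplus H^1(X;i\R),
\]
where the subscript $0$ denotes functions of mean zero. It is given by
\[
l_b(\Phi,a)=(D_b\Phi,\ d^+a,\ d^*a,\ a_{\mathrm{harm}}),\qquad
c_b(\Phi,a)=(a\cdot\Phi,\ -q(\Phi),\ 0,\ 0).
\]
The map is equivariant for the group $G=\mathrm{Pin}(2)\subset Sp(1)$, which acts on spinors by quaternionic scalars and on the other summands by the sign representation $\tilde\R$. The operator $l_b$ is Fredholm. The map $c_b$ is compact and homogeneous quadratic, and it vanishes when $\Phi=0$. Preimages of bounded sets under $\mu_b$ are bounded \cite[Proposition 3.1]{BF}, uniformly in $b$. Since $b^+(X)=0$, the operator $l_b$ is an isomorphism on the summands other than spinors.

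Over the collar we can switch off the quadratic term.

\begin{lemma}\label{scaling}
Preimages of bounded sets under $l_b+tc_b$ are bounded, uniformly for $b$ in the collar and $t\in[0,1]$.
\end{lemma}
\begin{proof}
For $b$ in the collar, $g_b$ is psc. Hence $l_b$ is invertible, and the Weitzenb\"ock formula shows that $\mu_b^{-1}(0)=\{0\}$. A compact perturbation of a Fredholm operator is proper on closed bounded sets, so $\mu$ is proper. It follows that $\|z\|$ is uniformly small when $\|\mu_b(z)\|$ is small. For small $z$ we have $\|z\|\leq \mathrm{const}\cdot\|\mu_b(z)\|$, because $l_b$ is invertible and $c_b$ is quadratic. Combining these facts with boundedness, we find for each $R$ a constant $C_R$ such that
\[
\|\mu_b(z)\|\leq R\quad\Longrightarrow\quad\|z\|\leq C_R\|\mu_b(z)\| .
\]
Now suppose that $\|(l_b+tc_b)(z)\|\leq R$ with $0<t\leq1$. Then $\mu_b(tz)=t(l_b+tc_b)(z)$ has norm at most $tR$. So $\|tz\|\leq C_R\,tR$, that is, $\|z\|\leq C_RR$. The case $t=0$ is clear.
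\end{proof}

Choose a function $\chi\colon D^{k+1}\to[0,1]$ which is $1$ outside the collar and $0$ on the boundary. Over the boundary, the family $l_b+\chi(b)c_b$ consists of linear isomorphisms. Trivialize $\calE$ over the disc, and use these isomorphisms to trivialize $\calF$ over the boundary. The family then descends to $B=D^{k+1}/S^k$, and the index of its linear part is the index difference.

By Lemma \ref{scaling}, the finite dimensional approximation of \cite[Theorem 2.6]{BF} applies to this family. It yields a fibrewise pointed $G$--map of sphere bundles over $B$,
\begin{equation}\label{bfmap}
F\colon S^{V\oplus U}\longrightarrow S^{W\oplus U}.
\end{equation}
Here $U$ is a trivial bundle whose fibre is a sum of copies of $\tilde\R$, and $V$ and $W$ are quaternionic bundles on which $G$ acts by scalars. The class $[V]-[W]\in KSp(B)$ is the index difference, so $V$ and $W$ have the same rank. The restriction of $F$ to $S^U$ is the identity, because $c$ vanishes when $\Phi=0$. Theorem \ref{unstable} is thus a consequence of the following lemma.

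\begin{lemma}
Let $V$ and $W$ be quaternionic bundles of the same rank $r$ over a finite complex $B$. If there is a $G$--map as in \eqref{bfmap} which is the identity on $S^U$, then $[V]=[W]$ in $KSp(B)$.
\end{lemma}
\begin{proof}
After suspending $F$ we may assume that $r$ is even and that the rank of $U$ is divisible by $8$. Then $U$, $V$ and $W$ are spin $G$--bundles of real rank divisible by $8$; for $V$ and $W$ this is because $Sp(r)\times Sp(1)$ is simply connected. So they have Thom classes $\tau_U,\tau_V,\tau_W$ in $KO_G$--theory \cite{Ati}. By the Thom isomorphism, $F^*(\tau_W\tau_U)=\beta\,\tau_V\tau_U$ for some $\beta\in KO_G(B)$. Restricting to $S^U$ and using the Thom isomorphism for $U$, we obtain the relation
\begin{equation}\label{euler}
e(W)=\beta\, e(V)
\end{equation}
between Euler classes.

Let $\Lambda=KO(B)\oplus KSp(B)$, regarded as a $\Z/2$--graded commutative ring under tensor product. An irreducible complex representation of $G$ or of $Sp(r)$ is of real type if $-1$ acts trivially on it, and of quaternionic type otherwise. This makes the representation rings $R(G)$ and $R(Sp(r))$ into $\Z/2$--graded rings. Decomposition into isotypical summands identifies $KO_G(B)\oplus KSp_G(B)$ with $\Lambda\otimes R(G)$. Moreover
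\[
R(G)=\Z[c,h]/(c^2-1,\ ch-h),
\]
where $c$ is the sign representation and $h$ is the standard quaternionic one. Setting $c=1$, we may read \eqref{euler} as an equation in the polynomial ring $\Lambda[h]$.

The Euler class of the representation $\mathbb H^r$ of $Sp(r)\times Sp(1)$ is the difference of the half-spin representations. With a suitable orientation, its character is
\[
\prod_{i=1}^r\big((z+z^{-1})-(x_i+x_i^{-1})\big),
\]
where the $x_i$ and $z$ are the usual coordinates on the maximal tori. Expanding the product shows that
\[
e(V)=h^r-[V]\,h^{r-1}+\cdots\in\Lambda[h],
\]
and likewise for $W$. Both Euler classes are monic of degree $r$, so \eqref{euler} forces $\beta=1$ in $\Lambda[h]$. Comparing coefficients of $h^{r-1}$ gives $[V]=[W]$.
\end{proof}

\end{document}
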